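\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
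\newcommand{\fd}{\mathfrak{d}}
\newcommand{\hst}{h_{\mathrm{st}}}

\title[Uniformity in Orbifold Mordell]{Campana points, stable heights, and uniformity in Orbifold Mordell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the recently announced proof of Vojta's conjecture, we establish a uniform version of Campana's Orbifold Mordell Conjecture. Over a fixed number field, the number of Campana points on a C-pair curve of general type is bounded in terms of the genus and the number of marked points alone. The Campana condition is needed only at primes of good reduction, and waiving it at $s$ further primes costs a factor $e^{o(s)}$. We deduce this from a height inequality for canonically polarized C-pairs of any dimension which has no term for the height of the pair or for its bad primes. We also bound the degree of a divisor containing the integral points of an arbitrary nonspecial smooth quasi-projective variety.
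\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Campana's Orbifold Mordell Conjecture \cite{Ca05} asserts that a C-pair curve of general type has finitely many Campana points. Our purpose is to bound their number independently of the pair.

\begin{alphtheorem}[Uniform Orbifold Mordell, Section~\ref{sec:curves}]\label{thm:A}
Let $g,n\geq 0$ and $d\geq 1$ be integers and let $\varepsilon>0$. There is a constant $C$ with the following property. Let $K$ be a number field of degree at most $d$, and let $S$ be a finite set of primes containing those ramified in $K$. Let $(X,\Delta)$ be a C-pair of general type over $K$, where $X$ is a curve of genus $g$ and $\supp\Delta$ has $n$ geometric points. Then at most $Ce^{\varepsilon|S|}$ points of $X(K)$ satisfy the Campana condition at every place of good reduction not lying over $S$.
\end{alphtheorem}

The primes of bad reduction need not belong to $S$, and nothing is required at them. Over $\Q$, with $S=\emptyset$, the bound depends only on $g$ and $n$.

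All of our main results use Vojta's inequality (Theorem~\ref{thm:vojta}), whose proof was announced in December 2026.

\subsection{C-pairs and good reduction}

In this paper, a \emph{C-pair} $(X,\Delta)$ consists of a smooth projective variety $X$ of positive dimension and a $\Q$-divisor $\Delta=\sum_i(1-\frac1{m_i})D_i$, with $m_i\in\Z_{\geq2}\cup\{\infty\}$, whose support has geometrically simple normal crossings (snc). It is \emph{of general type} if $K_X+\Delta$ is big, and \emph{canonically polarized} if $K_X+\Delta$ is ample.

Let $(X,\Delta)$ be canonically polarized over a number field $K$, and let $v$ be a finite place. A \emph{good model at $v$} is a smooth projective model of $X$ over the integers of the maximal unramified extension of $K_v$, on which the closure of $\supp\Delta$ is a relative snc divisor and $K_X+\Delta$ is relatively ample. The pair has \emph{good reduction} at $v$ if such a model exists. For curves, a good model is unique.

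\begin{definition}\label{def:defect}
Let $P\in X(K)\setminus\supp\Delta$. On a good model at $v$, let $n_i$ be the intersection numbers of $P$ with the irreducible components of the closure of $\supp\Delta$, and let $m_i$ be their multiplicities. The \emph{Campana condition} says that $n_i=0$ or $n_i\geq m_i$ for every $i$. The \emph{defect} of $P$ on this model is $0$ if all $n_i$ vanish, and otherwise it is
\[
\max\Bigl\{0,\ 1-\sum_i\frac{n_i}{m_i}\Bigr\}.
\]
Let $\delta_v(P)$ be the supremum of the defects on all good models at $v$, with $\delta_v(P)=0$ if there is none. For a finite set $S$ of primes, put
\[
\delta^S(P)=\frac1{[K:\Q]}\sum_{v\text{ not over }S}\delta_v(P)\log Nv.
\]
\end{definition}

The Campana condition forces the defect to vanish. If $\Delta$ is reduced, then $\delta^S$ is the truncated counting function of $\Delta$, with the bad places and the places over $S$ left out.

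\subsection{Vojta's inequality}

For a number field $F$, put $\fd(F)=\log|\disc F|/[F:\Q]$. For a finite place $w$ of $F$, put $\deg w=\log Nw/[F:\Q]$. Let $E$ be an effective divisor on a projective variety over a number field $k$, and fix an integral model. For $x\notin E$, let $N^{(1)}(E,x)$ be the sum of $\deg w$ over the finite places of $k(x)$ at which $x$ meets $E$. Let $N(E,x)$ be the same sum weighted by the intersection numbers $(E\cdot x)_w$.

\begin{theorem}[Vojta's inequality {\cite[Theorem~A]{OAI}}]\label{thm:vojta}
Let $W$ be a smooth projective variety over a number field $k$, let $E$ be an snc divisor, and let $A$ be a big divisor. For every $d\geq1$ and $\eta>0$, there are a proper closed subset $Z\supseteq E$ and a constant $C$ such that
\[
h_{K_W+E}(x)\leq N^{(1)}(E,x)+\fd(k(x))+\eta\,h_A(x)+C
\]
for all $x\in W(\Qb)\setminus Z$ with $[k(x):\Q]\leq d$.
\end{theorem}

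This is \cite[Conjecture~2.3]{Vojta}. Proofs were announced by OpenAI \cite{OAI} and by Alp\"oge, an anonymous collaborator and Claude \cite{AAC}; we rely on the account of them in \cite{Kra}. We use only the statement above and have not checked those proofs. A reader who prefers to wait for their publication should read our results as consequences of Vojta's conjecture.

Theorem~\ref{thm:vojta} answers the qualitative non-density questions over number fields discussed by Bartsch and Javanpeykar in \cite{BJ}. It gives Orbifold Mordell \cite{Smeets} and its higher-dimensional form \cite{AVA}, hence non-density on nonspecial varieties \cite{Bartsch} and the failure of the Weakly Special Conjecture \cite{BCJW,BJ,Jav}. These deductions treat one pair and one set of primes at a time. Applied to the total space of a family, the inequality acquires a multiple of the height of the parameter, and says nothing about points whose height is comparable to it. Those are the points that Theorem~\ref{thm:A} has to count.

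\subsection{A uniform height inequality}

A \emph{bounded family} $\fF$ is the collection of fibres of a smooth projective morphism of finite type $\Qb$-schemes, equipped with a relative snc divisor and multiplicities, such that every fibre is a canonically polarized C-pair. A C-pair over a number field \emph{belongs to $\fF$} if it is isomorphic over $\Qb$ to one of the fibres. Thus all twists are allowed.

Moduli theory attaches a \emph{stable height} $\hst(P)$ to each algebraic point of each member of $\fF$; see Section~\ref{sec:stable}. On an individual pair it is a Weil height for $K_X+\Delta$, but it is well defined up to a function that is bounded on the whole family. We fix one choice. The \emph{degree} of a divisor $Z$ on $X$ is $Z\cdot(K_X+\Delta)^{\dim X-1}$.

\begin{alphtheorem}[Section~\ref{sec:main}]\label{thm:B}
Let $\fF$ be a bounded family, let $d\geq1$, and let $0<\varepsilon<1$. There is a constant $C$ with the following property. Let $K$ be a number field of degree at most $d$, let $S$ be a finite set of primes containing those ramified in $K$, and let $(X,\Delta)$ be a C-pair over $K$ belonging to $\fF$. Then there is an effective divisor $Z\supseteq\supp\Delta$ on $X_{\Qb}$, of degree at most $Ce^{\varepsilon|S|}$, such that
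\[
\delta^S(P)>(1-\varepsilon)\max\{\hst(P),0\}\qquad\text{for all }P\in X(K)\setminus Z.
\]
In particular, $Z$ contains every point satisfying the Campana condition on the good models at the places not over $S$.
\end{alphtheorem}

The last assertion is a uniform version of Campana's generalized Bombieri--Lang conjecture, as stated in \cite{BJ}, for canonically polarized pairs. Here are some concrete cases. An integer is \emph{squarefull} if no prime divides it exactly once.

\begin{alphcorollary}[Section~\ref{sec:curves}]\label{cor:C}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item There is an absolute bound for the number of rational points on a minimal Weierstrass equation over $\Z$ whose $x$-coordinate is $a/b^2$ in lowest terms with $b$ squarefull.
\item Let $G\in\Z[x,y]$ be a form of degree $n\geq5$ with $\disc G\neq0$, and let $s$ be the number of primes $p$ with $p^{n-1}\mid\disc G$. Then $G(x,y)$ is squarefull for at most $C(n,\varepsilon)e^{\varepsilon s}$ pairs of coprime integers.
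\item For every finite set $S$ of primes, all but at most $C(\varepsilon)e^{\varepsilon|S|}$ triples of coprime positive integers with $a+b=c$ satisfy
\[
\prod_{p\mid abc,\ p\notin S}p>c^{1-\varepsilon}.
\]
\item For $K$ and $S$ as in Theorem~\ref{thm:B}, the function $x^2y^3$ takes at most $C(d,\varepsilon)e^{\varepsilon|S|}$ values on the $\cO_K[1/S]$-points of the weakly special surface $\mathbb{A}^2\setminus Z(x^2y^3-1)$ of \cite{BJ}.
\end{enumerate}
\end{alphcorollary}

\subsection{Nonspecial varieties}

The surface in (iv) is not special. The same kind of bound holds for every nonspecial variety.

\begin{alphtheorem}[Section~\ref{sec:nonspecial}]\label{thm:D}
Let $X\subseteq\PP^N$ be a smooth quasi-projective variety over a number field $k$ which is not special, and fix a finite type model over $\cO_k$. For every $d\geq1$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $K\supseteq k$ has degree at most $d$ and $S$ is a finite set of primes containing those ramified in $K$, then the $\cO_K[1/S]$-points of the model lie in a divisor of $X_{\Qb}$ whose closure in $\PP^N$ has degree at most $Ce^{\varepsilon|S|}$.
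\end{alphtheorem}

We prove nothing about the other half of Campana's conjecture, that special varieties satisfy potential density.

\subsection{Earlier work and the method}

The use of fibre powers to obtain uniformity is due to Caporaso, Harris and Mazur \cite{CHM}, who deduced a uniform Mordell bound from Lang's conjecture. Pacelli \cite{Pacelli} allowed fields of bounded degree, and Abramovich and Voloch \cite{AV,AbrFib} treated higher dimensions. The case $\Delta=0$ of our results therefore follows from their work and Theorem~\ref{thm:vojta}.

For reduced $\Delta$, uniformity was deduced from the Lang--Vojta conjecture by Abramovich \cite{AbrStab} for elliptic curves, and by Ascher, DeVleming and Turchet \cite{AT,ADT} for log curves and certain surfaces. These results concern stably integral points, so they impose a condition at bad primes, and they keep $S$ fixed. Under Szpiro's conjecture, Hindry and Silverman \cite{HS} bounded integral points on minimal equations in terms of the rank. Ih \cite{Ih} applied Vojta's conjecture in families to bound heights linearly in the height of the parameter. For the unit equation, the classical bound of Evertse \cite{Evertse} is exponential in $|S|$.

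Our proof applies Theorem~\ref{thm:vojta} to $M$ points of one fibre. Their heights add up, while each prime is counted at most once. For large $M$, a set of primes shared by all $M$ points therefore has little effect. The bad primes are shared, including those caused by twisting, because a general point rigidifies the pair. The primes of $S$ become shared after the points are sorted into $e^{o(|S|)}$ classes. This sorting plays the role of Mahler's approximation classes in the theory of unit equations.

\begin{con}
Varieties are geometrically integral, number fields are subfields of $\Qb$, and heights are absolute and logarithmic. A prime is a rational prime. For a finite set $T$ of primes, put $\|T\|=\sum_{p\in T}\log p$. Note that $\sum_{w\mid p}\deg w\leq\log p$.

We use two standard estimates for points $x$ of bounded degree on a projective variety with an ample height $h\geq1$. First, $\fd(k(x))\ll h(x)$ \cite{Sil84}. Second, if $x$ lies outside a fixed closed subscheme, then the set $T$ of primes over which $x$ meets it satisfies $\|T\|\ll h(x)$ \cite{Sil87}.
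\end{con}

\section{Counting exceptions in a fibre}\label{sec:count}

This section contains the counting argument behind Theorems~\ref{thm:B} and~\ref{thm:D}.

Let $\pi\colon\cX\to B$ be a flat morphism of projective varieties over a number field $k$, whose generic fibre is geometrically integral of positive dimension. We allow $B$ to be a point. The $M$-th fibre power $\cX^M$ over $B$ is again a variety. Fix an ample line bundle $A$ on $\cX$ with height $h\geq1$, an ample height $h_B\geq1$ on $B$, and an integer $d$. In this section, a \emph{point} is an $x\in\cX(\Qb)$ with $[k(x):\Q]\leq d$. Put
\[
t(x)=h_B(\pi(x))+\fd(k(x)),
\]
so that $1\leq t(x)\ll h(x)$. We call points \emph{aligned} if they have the same image in $B(\Qb)$ and generate the same field over $k$.

\begin{definition}\label{def:system}
Let $L$ be a big $\Q$-Cartier divisor on $\cX$ and let $U\subseteq\cX$ be dense and open. A \emph{defect system} for $L$ assigns a number $\delta_p(x)\in[0,\log p]$ to each prime $p$ and each point $x$ of $U$, in such a way that the following hold for some constant $c$.
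\begin{enumerate}
\item We have $\|\{p:\delta_p(x)>0\}\|\leq c\,h(x)$.
\item For every $M\geq1$ and $\eta>0$, there are a proper closed subset $Z\subset\cX^M$ and a constant $C$ such that
\[
\sum_{i=1}^Mh_L(x_i)\leq\sum_p\min\Bigl\{\log p,\ \sum_{i=1}^M\delta_p(x_i)\Bigr\}+c\,t(x_1)+\eta\sum_{i=1}^Mh(x_i)+C
\]
whenever $x_1,\ldots,x_M$ are aligned points of $U$ and $(x_1,\ldots,x_M)\notin Z$.
\end{enumerate}
\end{definition}

It is essential that $c$ does not depend on $M$. The next lemma is a linear version of an argument in \cite{CHM}.

\begin{lemma}\label{lem:product}
Let $Z\subset\cX^M$ be a proper closed subset. There are a dense open $B'\subseteq B$ and an integer $r$ such that, for $b\in B'(\Qb)$, every set $\Sigma\subseteq\cX_b(\Qb)$ with $\Sigma^M\subseteq Z$ lies in a member of the linear system $|A^r|$ on $\cX_b$.
\end{lemma}

\begin{proof}
For large $r$, some nonzero section of $A^r\boxtimes\cdots\boxtimes A^r$ on $\cX^M$ vanishes on $Z$. Choose $B'$ so that its fibres are geometrically integral and the section is nonzero on each $\cX_b^M$. If the evaluation map $H^0(\cX_b,A^r)\to\prod_{x\in\Sigma}A^r|_x$ were injective, its $M$-th tensor power would be injective too. By the K\"unneth formula, our section gives a nonzero element of the kernel of that tensor power.
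\end{proof}

\begin{proposition}\label{prop:count}
Fix a defect system for $L$, a number $0<\varepsilon<1$, and a constant $C_0$. There are a dense open $B'\subseteq B$ and a constant $C$ with the following property. Let $S$ be a finite set of primes and let $b\in B'(\Qb)$. Let $\Sigma$ be a set of aligned points of $U$ over $b$, each satisfying
\begin{equation}\label{eq:exception}
\sum_{p\notin S}\delta_p(x)\leq(1-\varepsilon)\max\{h_L(x),0\}+C_0.
\end{equation}
Then $\Sigma$ lies in a member of $|A^r|$ on $\cX_b$ for some $r\leq Ce^{\varepsilon|S|}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product} with $M=1$, we may discard the points in any fixed proper closed subset of $\cX$. By Northcott's theorem, this includes the points of height below any fixed bound. As $L$ is big, we may thus assume that $h_L\geq ah$ on $\Sigma$, for a fixed $a>0$. We may also assume that $s=|S|\geq1$.

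Let $t$ be the common value of $t(x)$ on $\Sigma$, and put $T(x)=\{p\in S:\delta_p(x)>0\}$. Apply Definition~\ref{def:system}(ii) with $\eta=\varepsilon a/2$, and call the resulting closed set $Z_M$. The primes in $S$ contribute at most $\|\bigcup_iT(x_i)\|$ to the right-hand side. The other primes are controlled by \eqref{eq:exception}. We obtain
\begin{equation}\label{eq:shared}
\sum_{i=1}^Mh(x_i)\leq\kappa\Bigl(t+\Bigl\|\bigcup_{i=1}^MT(x_i)\Bigr\|\Bigr)+C_M
\qquad\text{for }(x_1,\ldots,x_M)\in\Sigma^M\setminus Z_M.
\end{equation}
Here $\kappa\geq1$ is independent of $M$, and $\kappa$, $Z_M$ and $C_M\geq1$ are independent of $S$, $b$ and $\Sigma$. Enlarge $\kappa$ so that $t\leq\kappa h(x)$ and $\|T(x)\|\leq\kappa h(x)$.

Fix $M\geq16\kappa^2$ so large that $\theta=8\kappa^2/M$ satisfies $\theta\log(e/\theta)\leq\varepsilon/2$. Discard the points of $Z_1$ and the points of height less than $4\max\{C_1,C_M\}$. For $j\geq0$, put
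\[
\Sigma_j=\{x\in\Sigma:2^j\leq h(x)<2^{j+1}\}.
\]

We first show that only $O(s\log(2s))$ of these sets are non-empty. By \eqref{eq:shared} for one point, each $x\in\Sigma$ has $t\geq h(x)/(3\kappa)$ or $\|T(x)\|\geq h(x)/(3\kappa)$. In the first case $t/\kappa\leq h(x)\leq3\kappa t$, which allows $O(1)$ values of $j$. In the second case, some $p\in T(x)$ satisfies
\[
\frac{h(x)}{3\kappa s}\leq\log p\leq\kappa h(x).
\]
Each of the $s$ primes in $S$ allows $O(\log(2s))$ values of $j$ in this way.

Now fix $j$ and write $H=2^j$. Call $p\in S$ \emph{large} if $\log p>MH/(4\kappa s)$. The primes of $S$ which are not large have total weight at most $MH/(4\kappa)$. For $x\in\Sigma_j$ we have $\|T(x)\|\leq2\kappa H$, so $T(x)$ contains at most $\theta s$ large primes. Divide $\Sigma_j$ into classes according to the set of large primes in $T(x)$. The number of classes is at most
\[
\sum_{i\leq\theta s}\binom si\leq(e/\theta)^{\theta s}\leq e^{\varepsilon s/2}.
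\]

If $x_1,\ldots,x_M$ lie in one class, then
\[
\Bigl\|\bigcup_iT(x_i)\Bigr\|\leq\frac{MH}{4\kappa}+2\kappa H
\qquad\text{and}\qquad t\leq2\kappa H.
\]
If this tuple were outside $Z_M$, then \eqref{eq:shared} would give
\[
MH\leq(4\kappa^2+M/4)H+C_M\leq MH/2+C_M.
\]
This is impossible, because $H>2C_M$. Hence the $M$-th power of each class lies in $Z_M$, and Lemma~\ref{lem:product} puts the class in a member of $|A^{r_0}|$ for a fixed $r_0$. There are $O(s\log(2s)e^{\varepsilon s/2})$ classes in all. The sum of the corresponding divisors is as required.
\end{proof}

\section{Stable families}\label{sec:stable}

\subsection{Moduli and stable heights}

We use stable pairs and stable families in the sense of Koll\'ar--Shepherd-Barron and Alexeev; see \cite{Kollar,KP}. A canonically polarized C-pair is a stable pair. We need the following known results in characteristic zero.

\begin{theorem}\label{thm:moduli}
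\leavevmode
\begin{enumerate}
\item Let $\fF$ be a bounded family. There is a proper Deligne--Mumford moduli stack $\mathcal{M}$ of stable pairs over $\Qb$, with a universal family and a projective coarse space, in which the members of $\fF$ form a constructible subset \cite{KP}.
\item Let $\pi\colon(\cX,\Delta)\to B$ be a stable family of maximal variation over a smooth projective variety, with log canonical generic fibre. Then $K_{\cX/B}+\Delta$ is big \cite[Proposition~2.15]{PX}; see also \cite[\S8]{KP}.
\item In the setting of \textup{(ii)}, each fibre power $\pi_M\colon(\cX^M,\Delta^M)\to B$ is a stable family, and
\[
K_{\cX^M/B}+\Delta^M=\sum_i\mathrm{pr}_i^*(K_{\cX/B}+\Delta).
\]
The variety $\cX^M$ is normal, and $(\cX^M,\Delta^M+\pi_M^*D)$ is log canonical for every snc divisor $D$ on $B$; see \cite{BHPS} and \cite[Chapter~4]{Kollar}.
\end{enumerate}
\end{theorem}

The relative log canonical class of the universal family descends to a $\Q$-line bundle on the projective coarse space of that family. A triple $(X,\Delta,P)$ defines a point of this coarse space, and we define $\hst(P)$ to be its Weil height for that $\Q$-line bundle. On any family pulled back from $\mathcal{M}$ to a projective base $B$, functoriality of heights gives
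\begin{equation}\label{eq:stable}
\hst=h_{K_{\cX/B}+\Delta}+O(1).
\end{equation}

\subsection{The defect system of a stable family}\label{sec:system}

Let $\pi\colon(\cX,\Delta)\to B$ be as in Theorem~\ref{thm:moduli}(ii), defined over a number field $k$, and put $L=K_{\cX/B}+\Delta$. Let $D$ be an snc divisor on $B$. Assume that, over $B^\circ=B\setminus D$, the morphism $\pi$ is smooth, $\supp\Delta$ is a relative snc divisor, and the fibres are C-pairs. Put $U=\pi^{-1}(B^\circ)\setminus\supp\Delta$.

Choose a finite set $S_0$ of primes, containing those ramified in $k$, and projective models over $\cO_k[1/S_0]$. We take $S_0$ so large that, over the model of $B^\circ$, the family is smooth, $\supp\Delta$ is relative snc, and $L$ is relatively ample.

Let $x$ be a point of $U$. Call a prime $p$ \emph{good for $x$} if $p\notin S_0$, if $p$ is unramified in $k(x)$, and if $\pi(x)$ does not meet $D$ at any place over $p$. For such a prime and a place $w\mid p$ of $k(x)$, the family provides a good model of the fibre through $x$. Let $\delta_w(x)$ be the defect of $x$ on this model. Put
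\[
\delta_p(x)=\sum_{w\mid p}\delta_w(x)\deg w
\]
if $p$ is good for $x$, and $\delta_p(x)=0$ otherwise.

\begin{proposition}\label{prop:system}
For every degree bound $d$, the numbers $\delta_p(x)$ form a defect system for $L$.
\end{proposition}

\begin{proof}
The divisor $L$ is big by Theorem~\ref{thm:moduli}(ii). If $\delta_p(x)>0$, then $x$ meets $\supp\Delta$ over $p$. This gives condition (i) of Definition~\ref{def:system}.

For condition (ii), fix $M$ and $\eta$. Terms $O(1)$ below may depend on them. The pair $(\cX^M,\Delta^M)$ is snc over $B^\circ$. Choose a projective log resolution $\rho\colon W\to\cX^M$ of $(\cX^M,\Delta^M+\pi_M^*D)$ which is an isomorphism over $B^\circ$. Let $V$ be the reduced inverse image of $D$ in $W$, and let $\Delta_W$ be the strict transform of $\Delta^M$. Put $E=\supp\Delta_W$ and $R=E-\Delta_W$. Then $E+V$ is snc, and a component of $E$ of multiplicity $m$ has coefficient $1/m$ in $R$.

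Every exceptional divisor is a component of $V$. By Theorem~\ref{thm:moduli}(iii), the difference
\[
K_W+\Delta_W+V-\rho^*\Bigl(\pi_M^*(K_B+D)+\sum_i\mathrm{pr}_i^*L\Bigr)
\]
is therefore $\Q$-linearly equivalent to an effective divisor supported on $V$.

Let $x_1,\ldots,x_M$ be aligned points of $U$, with image $b$ and field $F$. Write $t=t(x_1)$, and regard $\mathbf{x}=(x_1,\ldots,x_M)$ as a point of $W\setminus(E\cup V)$. Then
\begin{equation}\label{eq:lower}
\sum_ih_L(x_i)\leq h_{K_W+E+V}(\mathbf{x})-h_R(\mathbf{x})-h_{K_B+D}(b)+O(1).
\end{equation}
Apply Theorem~\ref{thm:vojta} to $(W,E+V)$ and the big divisor $\rho^*\sum_i\mathrm{pr}_i^*A$. Since $h_R(\mathbf{x})\geq N(R,\mathbf{x})-O(1)$, it follows from \eqref{eq:lower} that
\begin{equation}\label{eq:upper}
\sum_ih_L(x_i)\leq N^{(1)}(E+V,\mathbf{x})-N(R,\mathbf{x})+\fd(F)-h_{K_B+D}(b)+\eta\sum_ih(x_i)+O(1)
\end{equation}
outside a proper closed subset. We have $\fd(F)-h_{K_B+D}(b)\ll t$, with a constant independent of $M$.

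We estimate $N^{(1)}(E+V,\mathbf{x})-N(R,\mathbf{x})$ one prime at a time. Each prime $p$ contributes at most $\log p$. The primes of $S_0$, and the finitely many primes at which the model of $W\setminus V$ differs from the fibre power of our smooth family, thus contribute $O(1)$. The primes ramified in $F$ contribute at most $d\,\fd(F)$. The primes over which $b$ meets $D$ contribute $\ll h_B(b)$, with a constant independent of $M$.

Every remaining prime $p$ is good for all the $x_i$, and $\mathbf{x}$ does not meet $V$ over $p$. If $\mathbf{x}$ meets $E$ at $w\mid p$, then some $x_i$ meets $\supp\Delta$ at $w$. By the definition of the defect,
\[
1-(R\cdot\mathbf{x})_w\leq\delta_w(x_i).
\]
Hence $p$ contributes at most $\min\{\log p,\sum_i\delta_p(x_i)\}$. Inserting these estimates in \eqref{eq:upper} proves (ii).
\end{proof}

\section{Uniformity for C-pairs}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:main}

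We use Noetherian induction on the coarse space of $\mathcal{M}$. Let $N$ be an irreducible closed subset in which the members of $\fF$ are dense. It suffices to prove the theorem for the pairs whose moduli point lies in some dense open subset of $N$.

A proper Deligne--Mumford stack has a finite cover by a scheme \cite[Th\'eor\`eme~16.6]{LMB}. Thus there are a smooth projective variety $B$ and a morphism $B\to\mathcal{M}$ which is generically finite onto $N$. The induced family $\pi\colon(\cX,\Delta)\to B$ has maximal variation, and its general fibre belongs to $\fF$. After a further generically finite cover of $B$, we are in the setting of Section~\ref{sec:system} over some number field $k$. We may also arrange that $B^\circ\to N$ is quasi-finite and that the automorphism group scheme of the family is finite \'etale over $B^\circ$.

There is then an integer $e_0$ such that, for every C-pair $(X,\Delta_X)$ over $\Qb$, the set
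\[
I=\{(b,\varphi):b\in B^\circ(\Qb),\ \varphi\colon(X,\Delta_X)\xrightarrow{\sim}(\cX_b,\Delta_b)\}
\]
has at most $e_0$ elements. Apply Propositions~\ref{prop:system} and~\ref{prop:count} with degree bound $e_0d[k:\Q]$, taking for $C_0$ a bound for the error in \eqref{eq:stable}. Let $B'\subseteq B^\circ$ be the resulting open subset.

Over $B^\circ$, the points which lie in $\supp\Delta$ or are fixed by a nontrivial automorphism of their fibre form a proper closed subset. After shrinking $B'$, its intersection with each fibre over $B'$ lies in a divisor of bounded degree. The image of $B'$ contains a dense open subset of $N$.

Let $(X,\Delta_X)$ be a pair over $K$ with moduli point in that open subset. Choose $(b,\varphi)\in I$ with $b\in B'$. The group $\Gal(\Qb/Kk)$ acts on $I$. Let $K'$ be the fixed field of the stabilizer of $(b,\varphi)$. Then $[K':Kk]\leq e_0$, and both $b$ and $\varphi$ are defined over $K'$. It remains to consider the points $P\in X(K)\setminus\supp\Delta_X$ which are fixed by no nontrivial automorphism of the pair over $\Qb$. For such a point, put $x=\varphi(P)$.

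We claim that
\begin{equation}\label{eq:field}
K'=K\cdot k(x).
\end{equation}
The right-hand side is contained in $K'$. Conversely, suppose that $\sigma\in\Gal(\Qb/Kk)$ fixes $x$. Then it fixes $b=\pi(x)$, and
\[
\sigma(\varphi)(P)=\sigma(\varphi(P))=\varphi(P).
\]
So $\varphi^{-1}\circ\sigma(\varphi)$ is an automorphism of the pair fixing $P$, and it is the identity. Thus $\sigma$ fixes $K'$, which proves the claim.

Let $p\notin S$ be good for $x$. It is unramified in $K$ and in $k(x)$, hence in $K'$ by \eqref{eq:field}. At every place $w\mid p$ of $K'$, the family and the isomorphism $\varphi$ therefore give a good model of $(X,\Delta_X)$ at the place $v$ of $K$ below $w$. The defect of $P$ on this model is at most $\delta_v(P)$. Intersection numbers and normalized sums over the places above $p$ are unchanged by extensions unramified at $p$. Computing in $K'$ and summing over $p$, we find
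\[
\sum_{p\notin S}\delta_p(x)\leq\delta^S(P).
\]

If $P$ violates the inequality of Theorem~\ref{thm:B}, then $x$ consequently satisfies \eqref{eq:exception}. The field $k(x)$ is one of boundedly many subfields of $K'$, and the points giving the same subfield are aligned. By Proposition~\ref{prop:count}, all these points lie in a member of $|A^r|$ on $\cX_b$ with $r\ll e^{\varepsilon|S|}$. The degree of $A|_{\cX_b}$ does not depend on $b$, so the theorem follows. \qed

\subsection{Curves}\label{sec:curves}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $\varepsilon<1$. Replace every multiplicity $m_i$ by $\min\{m_i,7\}$. The pair stays of general type. This is clear unless $g=0$ and $n=3$. In that case it follows because every hyperbolic triple, written in increasing order, dominates one of $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$. The good models do not change, and the Campana condition becomes weaker.

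For fixed $g$ and $n$, the resulting pairs belong to one bounded family. The points to be counted lie in $\supp\Delta$ or have $\delta^S(P)=0$, so they lie in the divisor $Z$ of Theorem~\ref{thm:B}. On a curve, $Z$ has at most $\deg Z$ points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For (i), apply Theorem~\ref{thm:A} to $(E,\frac12[O])$ with $K=\Q$ and $S=\emptyset$. At a prime $p$ of good reduction, the minimal equation is the good model, and the point meets the zero section with multiplicity $v_p(b)$.

For (ii), consider $(\PP^1,\frac12Z(G))$, which is of general type since $n\geq5$. Suppose that it has good reduction at $p$. Over the maximal unramified extension of $\Q_p$, we can then write $G=\lambda\cdot(G_0\circ\gamma)$, with $\gamma\in\mathrm{GL}_2$ and $\disc G_0$ a unit. Therefore
\[
v_p(\disc G)=(2n-2)v_p(\lambda)+n(n-1)v_p(\det\gamma)
\]
is divisible by $n-1$. Let $S=\{p:p^{n-1}\mid\disc G\}$. A prime $p\notin S$ of good reduction does not divide $\disc G$, so the standard model of $\PP^1$ is the good model at $p$. On it, $[x:y]$ meets at most one root of $G$, with multiplicity $v_p(G(x,y))$. Theorem~\ref{thm:A} now applies.

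For (iii), apply Theorem~\ref{thm:B} to the single pair $(\PP^1,[0]+[1]+[\infty])$ over $\Q$ and to $P=a/c$. We may take $\hst(P)=\log c$, and $\delta^S(P)$ is the logarithm of the product in the statement.

For (iv), the element $u=1-x^2y^3$ is a unit of $\cO_K[1/S]$, and $v(u-1)\neq1$ at every finite place $v$ not over $S$. Apply Theorem~\ref{thm:A} to $(\PP^1,[0]+\frac12[1]+[\infty])$.
\end{proof}

\section{Integral points on nonspecial varieties}\label{sec:nonspecial}

Specialness is understood in Campana's sense \cite{Ca04,Ca11}, with the formulation in \cite{BJ}. A smooth variety $X$ is thus nonspecial if, over $\Qb$, it has a dominant rational map $g$ to a variety of positive dimension such that $K_Y+\Delta_g$ is big on every smooth projective model $Y$ of the target. Here $\Delta_g$ is the orbifold base divisor, formed with inf-multiplicities.

Such a map need not be a morphism of C-pairs \cite{Bartsch}. We therefore extract a multiplicity condition from the associated differential forms. Their construction in the first paragraph of the next proof is Campana's.

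\begin{lemma}\label{lem:nonspecial}
Let $X$ and its model be as in Theorem~\ref{thm:D}. After a finite extension of $k$, there are a smooth projective variety $Y$ of positive dimension, an snc divisor $E$ and an effective $\Q$-divisor $R$ on $Y$, a dominant morphism $g\colon X_0\to Y\setminus(E\cup\supp R)$ from a dense open subset of $X$, and a finite set $S_0$ of primes, such that the following hold.
\begin{enumerate}
\item The divisor $K_Y+E-R$ is big.
\item Let $F\supseteq k$ be a number field and let $w$ be a finite place not over $S_0$. If $x\in X_0(F)$ is integral at $w$ and $g(x)$ meets $E$ at $w$, then $(R\cdot g(x))_w\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make the construction over $\Qb$ and then choose a field of definition. Let $\overline X$ be a smooth projective compactification with snc boundary $D$, and let $g$ be as above, with target of dimension $q$. By flattening, choose $Y$ so that no prime divisor of $\overline X$ maps into a subset of codimension at least two. For a suitable $m$, the space $\Lambda=H^0(Y,m(K_Y+\Delta_g))$ of rational pluricanonical forms defines a generically finite map. The pullbacks of these forms are sections of $\Sym^m\Omega^q_{\overline X}(\log D)$. Indeed, this can be checked at the generic points of prime divisors. Along $D$ it holds because the coefficients of $\Delta_g$ are at most one. Along a divisor of $X$ it follows from the definition of the inf-multiplicity.

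From now on we keep the space $\Lambda$ and modify the varieties. First arrange that $\Lambda$ defines a morphism on $Y$. By weak toroidalization \cite{ADK}, after modifying $Y$ again there are a birational morphism $\mu\colon X'\to\overline X$ and snc divisors $E'\supseteq\mu^{-1}(D)$ and $E$ such that
\[
g\colon(X',E')\longrightarrow(Y,E)
\]
is a log smooth morphism of smooth projective pairs. Then $g^*\cO_Y(K_Y+E)$ is a line subbundle of $\Omega^q_{X'}(\log E')$. It follows that $\Lambda\subseteq H^0(Y,m(K_Y+E))$. Let $mR$ be the fixed divisor of this linear system. Its moving part is free and defines a generically finite morphism, which proves (i).

Let $E'_1,\ldots,E'_r$ be the components of $E'$ through a closed point $z\notin\mu^{-1}(D)$ with $g(z)\in E$. Choose formal coordinates at $z$ including equations $t_1,\ldots,t_r$ for these components. Given positive integers $e_1,\ldots,e_r$, give $t_i$ weight $e_i$ and give the other coordinates weight zero. Let $J_e$ be the ideal generated by the monomials in the $t_i$ of weight at least $m$. We claim that
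\begin{equation}\label{eq:ideal}
\cO_{X'}(-mg^*R)_z\subseteq J_e.
\end{equation}

Consider $\xi_1=\sum_ie_it_i\,\partial/\partial t_i$. It sends every regular function to a function of weight at least one. Let $y$ be an equation for a component of $E$ through $g(z)$. Then $g^*y$ is a unit times a nonconstant monomial in the $t_i$, so $\xi_1(g^*y)/g^*y$ is a unit. Hence $\xi_1$ has nonzero image in the logarithmic tangent space of $Y$. Let $\omega$ be a local generator of $\cO_Y(K_Y+E)$. By log smoothness, there are logarithmic vector fields $\xi_2,\ldots,\xi_q$ such that $g^*\omega(\xi_1,\ldots,\xi_q)$ is a unit.

If $f\omega^m\in\Lambda$, its pullback is a regular section of $\Sym^m\Omega^q_{X'}$ at $z$, since $\mu(z)\in X$. A regular $q$-form evaluated on $(\xi_1,\ldots,\xi_q)$ has weight at least one. Evaluating on $(\xi_1\wedge\cdots\wedge\xi_q)^m$ therefore shows that $g^*f$ has weight at least $m$. These functions $f$ generate $\cO_Y(-mR)$ at $g(z)$, and \eqref{eq:ideal} follows.

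The ideal $J_e$ depends only on the numbers $\min\{e_i,m\}$. Thus \eqref{eq:ideal} amounts to finitely many inclusions of ideal sheaves along finitely many strata of $E'$. These inclusions, and all the varieties and morphisms above, spread out over $\cO_k[1/S_0]$ for some $S_0$. We may assume that the given model of $X$ agrees there with the model of $\overline X\setminus D$.

Choose $X_0$ so that $\mu$ is an isomorphism over it and $\mu^{-1}(X_0)$ avoids $E'$ and $g^{-1}(\supp R)$. For $x$ as in (ii), its lift to $X'$ reduces into one of these strata. Taking $e_i=(E'_i\cdot x)_w$ in \eqref{eq:ideal} gives $(mR\cdot g(x))_w\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $\varepsilon<1$. Apply Lemma~\ref{lem:nonspecial}. Replacing $K$ by its compositum with the enlarged field $k$, and adding $S_0$ and the primes ramified in $k$ to $S$, changes only the constants.

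Put $L=K_Y+E-R$. For a point $y\notin E\cup\supp R$ and a finite place $w$ of $k(y)$, let
\[
\delta_w(y)=\max\{0,\,1-(R\cdot y)_w\}
\]
if $y$ meets $E$ at $w$, and let $\delta_w(y)=0$ otherwise. Put $\delta_p(y)=\sum_{w\mid p}\delta_w(y)\deg w$ if $p\notin S_0$ is unramified in $k(y)$, and $\delta_p(y)=0$ otherwise.

This is a defect system for $L$, with base a point. Condition (i) of Definition~\ref{def:system} is clear. For (ii), put $E^M=\sum_i\mathrm{pr}_i^*E$ and $R^M=\sum_i\mathrm{pr}_i^*R$ on $Y^M$. For aligned points with field $F$, Theorem~\ref{thm:vojta} gives
\[
\sum_ih_L(y_i)\leq N^{(1)}(E^M,\mathbf{y})-N(R^M,\mathbf{y})+\fd(F)+\eta\sum_ih(y_i)+O(1)
\]
outside a proper closed subset. As in Proposition~\ref{prop:system}, the primes in $S_0$ or ramified in $F$ contribute at most $d\,\fd(F)+O(1)$ to the difference of counting functions. Every other prime contributes at most $\min\{\log p,\sum_i\delta_p(y_i)\}$.

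Let $x\in X_0(K)$ be integral outside $S$, and put $y=g(x)$. The extension $K/k(y)$ is unramified outside $S$. Lemma~\ref{lem:nonspecial}(ii) therefore gives $\delta_p(y)=0$ for all $p\notin S$. Sort these points $y$ by the subfield $k(y)$ of $K$ and apply Proposition~\ref{prop:count}. They lie in a divisor of degree $\ll e^{\varepsilon|S|}$ on $Y$. Its pullback to $X$, together with a fixed divisor containing $X\setminus X_0$, is as required.
\end{proof}

\section{Remarks on the bounds}

\begin{remark}\label{rem:lower}
The factor $e^{\varepsilon|S|}$ cannot be replaced by a polynomial in $|S|$. For each $\varepsilon>0$, Konyagin and Soundararajan \cite{KS} constructed arbitrarily large sets $S$ for which $u+u'=1$ has at least $\exp(|S|^{2-\sqrt2-\varepsilon})$ solutions in units of $\Z[1/S]$. Each solution satisfies the Campana condition outside $S$ for every C-pair on $\PP^1$ supported at $0$, $1$ and $\infty$.
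\end{remark}

\begin{remark}
Unlike the primes of bad reduction, the primes ramified in $K$ have to be counted. Fix $m\geq4$, take $S$ as in Remark~\ref{rem:lower}, and let $K$ be generated by an $m$-th root of $\prod_{p\in S}p$. For every solution above, all valuations of $u$ and $1-u$ in $K$ are divisible by $m$. So $u$ satisfies the Campana condition at every finite place of $K$ for the pair $(\PP^1,(1-\frac1m)([0]+[1]+[\infty]))$. The number of Campana points on this one pair is thus unbounded over fields of degree $m$. In particular, the bound of \cite{Pacelli}, which depends on the field only through its degree, has no literal analogue for C-pairs.
\end{remark}

\begin{remark}
Some dependence on $G$ is necessary in Corollary~\ref{cor:C}(ii). If $c$ is the product of finitely many nonzero values of $G$, then the corresponding values of $c^2G$ are all squarefull.
\end{remark}

\end{document}
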